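\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\PR}{\mathbb P}
\newcommand{\ES}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\oP}{\overline{\mathbb P}}
\newcommand{\oE}{\overline{\mathbb E}}
\newcommand{\lv}{\vec\ell}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}[1]{\mathbf 1\{#1\}}
\newcommand{\av}[1]{\bigl\langle #1\bigr\rangle_L}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}\par\smallskip}

\begin{document}

\title[Biased random walks in random conductances]{Quenched scaling limits for biased random walks in random conductances, from zero speed to the central limit theorem}
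\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the biased random walk in i.i.d.\ positive conductances on $\Z^d$, $d\ge2$. We find a necessary and sufficient condition for the central limit theorem, which confirms a prediction of Fribergh. When this condition fails and the tails are regular, we identify the scaling limit for every index $\alpha\in[0,2]$. Stable fluctuations may be caused by large conductances, by small ones, or by both. All the limits hold in almost every environment.
\end{abstract}

\maketitle

\section{Introduction}

A directionally transient random walk in a random environment can be delayed by small atypical regions, called traps. The tail of the time lost in one trap then dictates the scaling limit. On $\Z$ this produces the limit laws of Kesten, Kozlov and Spitzer \cite{KKS}, which run through a zero-speed regime, a Cauchy regime, a ballistic regime with stable fluctuations and a Gaussian regime. For one-dimensional conductances, Berger and Salvi \cite{BSa} showed that both large conductances (\emph{wells}) and small ones (\emph{walls}) can create traps. See \cite{BAF} for a survey.

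Much less is known on $\Z^d$. On percolation clusters, the anomalous fluctuation exponent of the ballistic regime was found in \cite{BC}. For i.i.d.\ positive conductances, Shen \cite{Shen} proved an annealed central limit theorem under uniform ellipticity, and Fribergh \cite{Fri} proved that the speed is positive exactly when the conductances are integrable. Fribergh and Kious \cite{FK} obtained the annealed scaling limit when the tail of the conductances is regularly varying with index $-\gamma$, for $\gamma\in(0,1)$. Their theorem was made quenched by Fribergh, Lions and Scali \cite{FLS} for $d\ge5$, and by De Ambroggio and Scali \cite{DS} for $d\ge2$.

To our knowledge, no scaling limit was known between the range $\gamma\in(0,1)$ and the uniformly elliptic case, even under the annealed law. In \cite[Section 3]{Fri}, Fribergh describes two idealized traps. He predicts from them an annealed central limit theorem when the upper tail decays faster than $t^{-2-\eps}$ and the lower tail faster than $t^{-1/(4d-2)-\eps}$. In this paper we prove a sharp, quenched form of this prediction, and we extend the theorem of \cite{FK} to the whole range of indices.

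\subsection{Definition of the model}

Fix $d\ge2$ and a bias $\ell=\lambda\lv$, where $\lambda>0$ and $\lv$ is a unit vector. Under $\bP$, the edges $e=\{e^-,e^+\}$ of $\Z^d$ carry i.i.d.\ copies $c_*(e)$ of a random variable $c_*\in(0,\infty)$. These form the environment $\omega$. Put
\[
w(e)=\exp\bigl(\ell\cdot(e^-+e^+)\bigr),\qquad c(e)=c_*(e)w(e).
\]
Under the quenched law $P^\omega_x$, the walk $(X_n)$ starts at $x$ and leaves each vertex through an edge chosen with probability proportional to $c(e)$. The annealed law is $\PR=\bE[P_0^\omega[\,\cdot\,]]$.

An edge has $m=4d-2$ neighbouring edges. Let $M$ be the maximum of $m$ independent copies of $c_*$, independent of $c_*$, and let $b=M\wedge1$. In an idealized trap, the walk enters with probability $b$ and stays for a time $c_*/b$. This leads us to define
\[
\Psi_+(t)=\bP[c_*>t],\qquad \Psi_-(t)=\bE[M;\,M<1/t],\qquad
V(t)=\bE\bigl[b\,\bigl((c_*/b)\wedge t\bigr)^2\bigr].
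\]

\subsection{Main results}

Processes are considered on an arbitrary bounded time interval. The topologies $J_1$ and $M_1$ are as in \cite{Whitt}, and $W$ is a standard $d$-dimensional Brownian motion.

\begin{theorem}\label{thCLT}
For every law of $c_*$ on $(0,\infty)$, the following are equivalent.
\begin{enumerate}
\item $\bE[c_*^2]<\infty$ and $\bE[1/M]<\infty$.
\item There are a deterministic vector $v$ with $v\cdot\lv>0$ and a deterministic invertible matrix $A_d$ such that, for $\bP$-a.e.\ $\omega$, under $P_0^\omega$ and in the $J_1$-topology,
\[
\Bigl(\frac{X_{\lfloor nt\rfloor}-ntv}{\sqrt n}\Bigr)_t\xrightarrow{(d)}(A_dW_t)_t .
\]
\item For some $u>0$, the sequence $(X_n\cdot\lv-nu)/\sqrt n$ is tight under $\PR$.
\end{enumerate}
\end{theorem}

Condition (1) says exactly that $V$ is bounded. We now turn to unbounded $V$.

\begin{definition}\label{defindex}
The law of $c_*$ has \emph{index} $\alpha\in[0,2)$ if one of $\Psi_+,\Psi_-$ is regularly varying with index $-\alpha$, and the other is either regularly varying with the same index or of smaller order. It has \emph{index} $2$ if $V$ is unbounded and slowly varying.
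\end{definition}

Let $\mathcal E$ be a standard exponential variable. For $\alpha\in(0,2)$, let $\mathcal S_\alpha$ be the stable process with L\'evy measure $\alpha x^{-1-\alpha}dx$ on $(0,\infty)$. It is a subordinator if $\alpha<1$, its jumps smaller than $1$ are compensated if $\alpha=1$, and it is centered if $\alpha>1$. Let $\mathcal S_2$ be a standard Brownian motion. All of these are independent of $W$.

\begin{theorem}\label{thmain}
Assume that the law of $c_*$ has index $\alpha\in[0,2]$. There are a unit vector $v_0$ with $v_0\cdot\lv>0$, a matrix $M_d$ of rank $d-1$ and sequences $u_n,s_n$, all deterministic, such that the following holds under $P_0^\omega$ for $\bP$-a.e.\ $\omega$. We write $x^\perp=x-(x\cdot v_0)v_0$.
\begin{enumerate}
\item If $\alpha=0$, then $u_n\sim C/\Psi_+(n)$ and
\[
\Bigl(\frac{X_n}{u_n},\frac{X_n^\perp}{\sqrt{u_n}}\Bigr)\xrightarrow{(d)}(\mathcal Ev_0,\,M_dW_{\mathcal E}).
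\]
\item If $\alpha\in(0,1)$, then $u_n\sim C/\Psi_+(n)$ and, in the $J_1$-topology,
\[
\Bigl(\frac{X_{\lfloor nt\rfloor}}{u_n},\frac{X_{\lfloor nt\rfloor}^\perp}{\sqrt{u_n}}\Bigr)_t\xrightarrow{(d)}\bigl(\mathcal S_\alpha^{-1}(t)v_0,\,M_dW_{\mathcal S_\alpha^{-1}(t)}\bigr)_t .
\]
\item If $\alpha\in[1,2]$, then $u_n$ and $s_n$ are regularly varying with indices $1$ and $1/\alpha$, $s_n=o(u_n)$ and, in the $M_1\times J_1$-topology,
\[
\Bigl(\frac{X_{\lfloor nt\rfloor}\cdot v_0-u_nt}{s_n},\frac{X_{\lfloor nt\rfloor}^\perp}{\sqrt{u_n}}\Bigr)_t\xrightarrow{(d)}\bigl(-\mathcal S_\alpha(t),\,M_dW_t\bigr)_t .
\]
If $\alpha>1$, then $u_n=n\|v\|$, where $v$ is the speed, and $nV(s_n)\asymp s_n^2$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $\Psi_-(t)=o(1/t)$, having index $\alpha<1$ only means that $\Psi_+$ is regularly varying with index $-\alpha$. So part (2) is the theorem of \cite{FK} in the quenched form of \cite{DS}. It is not new, and we include it because the same proof gives it. Parts (1) and (3) are new, also under the annealed law.
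\end{remark}

\begin{remark}
Suppose that $\bP[c_*>t]$ and $\bP[c_*<1/t]$ are regularly varying with indices $-\gamma\le0$ and $-\beta<0$, an infinite exponent standing for superpolynomial decay. Then one of the two theorems always applies, and the regime is determined by
\[
\alpha=\min\{\gamma,\ 1+(4d-2)\beta\},
\]
with Theorem \ref{thCLT} covering $\alpha>2$. In particular, conductances bounded from above can produce stable fluctuations. If $\bP[c_*>t]\sim1/t$, nothing is required of the lower tail, and we get $u_n\sim Cn/\ln n$ and $s_n\sim C'n/(\ln n)^2$.
\end{remark}

Both theorems rest on a description of the duration $T$ of a regeneration block, whose law $\oP$ is recalled in Section \ref{secregen}. This description needs no assumption on $c_*$. Let $\Phi$ be the set of $C^2$ functions $\varphi$ on $[0,\infty)$ that are eventually constant and satisfy $\varphi(0)=\varphi'(0)=0$.

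\begin{theorem}\label{thtail}
For every law of $c_*$ on $(0,\infty)$, there is a finite measure $\sigma$ on $[0,\infty)$ such that the following holds with $\mathcal T(t)=\int\bP[2uc_*\mathcal E>t]\,\sigma(du)$, where $\mathcal E$ is independent of $c_*$.
\begin{enumerate}
\item $\oE[(T\wedge t)^2]\asymp V(t)$ for $t\ge1$.
\item If $V$ is unbounded and $\varphi\in\Phi$, then, as $t\to\infty$,
\[
\oE[\varphi(T/t)]=\int\bE[\varphi(2uc_*\mathcal E/t)]\,\sigma(du)+o\bigl(V(t)/t^2\bigr).
\]
\item $T$ is attracted to the Gaussian law if and only if $V$ is slowly varying. For $\alpha\in[0,2)$, the tail $\oP[T>t]$ is regularly varying with index $-\alpha$ if and only if $\mathcal T$ is, and then $\oP[T>t]\sim\mathcal T(t)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\alpha<2$, the exact criterion in (3) involves $\sigma$, which is not explicit. Definition \ref{defindex} is an explicit sufficient condition. We do not claim that it is necessary.
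\end{remark}

\subsection{Sketch of proof}

\subsubsection{The time spent in a block}
As in \cite{FK}, we write the time spent on a large trap as its conductance times an independent variable. Once the walk hits an edge $e$, the number of crossings of $e$ is nearly exponential with mean $2c_*(e)R_e$. Here $R_e$ is a normalized resistance from $e$ to infinity. Neither $R_e$ nor the probability of hitting $e$ depends on $c_*(e)$, and $\sigma$ is the distribution of $R_e$ along the trajectory.

Both quantities are governed by the narrowest cut around $e$ (Section \ref{secgeom}). We average over all edges below a high level, so we never have to condition a regeneration block on containing a trap (Section \ref{secsigma}). We then show that two edges of the same block rarely both matter (Section \ref{secone}).

\subsubsection{The quenched limit}
We follow the variance method of Bolthausen and Sznitman \cite{BSz}, adapted to stable limits in \cite{Mou}. Combining it with martingale differences and a count of the intersections of two walks goes back to \cite{BZ,RS}, and this is the route of \cite{DS}. A criterion of Scali for Gaussian quenched limits, based on the second moment of $T$, is described in \cite[Section 1.2]{DS}. Our version is an inequality of Efron--Stein type (Proposition \ref{propvar}). It only counts the points at which both walks regenerate, and it needs no moment of $T$.

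\section{Notations}\label{secnot}

We order and orient the axes so that $e_1\cdot\lv\ge\dots\ge e_d\cdot\lv\ge0$. Then $e_1\cdot\lv\ge1/\sqrt d$. The \emph{level} of $x$ is $x\cdot\lv$. We write $|\cdot|$ for the sup norm, $\|\cdot\|$ for the Euclidean norm and $B(x,k)=\{y:|y-x|\le k\}$.

Each edge is written $e=\{x_e,x_e+e_i\}$, and $B(e,k)=B(x_e,k)$. An edge \emph{lies in} a set if both its endpoints do, and \emph{touches} the set if at least one does. The walk \emph{hits} $e$ when it visits an endpoint of $e$.

We use electrical networks as in \cite{LP}. Let $g(x,y)$ be the mean number of visits to $y$ from $x$, divided by the total conductance at $y$. Thus $g(x,x)$ is the effective resistance from $x$ to infinity. Let $N_e$ be the total number of crossings of $e$, and put
\[
H_e=P_0^\omega[\text{hit }e],\qquad R_e=w(e)\,R_{\rm eff}(\{e^-,e^+\}\leftrightarrow\infty),\qquad h_e=2c_*(e)R_e .
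\]
The pair $(H_e,R_e)$ is independent of $c_*(e)$. We also set
\[
\Psi(t)=\bE[b;\,c_*/b>t],\qquad U(t)=V(t)/t^2,\qquad\text{so that}\quad V(t)=2\int_0^ts\Psi(s)\,ds .
\]
The function $V$ is nondecreasing, $U$ is nonincreasing and $\Psi\le U$. Moreover, $V$ is slowly varying if and only if $\Psi=o(U)$. We use Karamata's theorem and Potter's bounds freely, see \cite{BGT}.

Multiplying $c_*$ by a constant changes neither the walk nor our hypotheses, and it changes $V$ by bounded factors. We may therefore assume that
\begin{equation}\label{norm}
\bP[c_*<1]\le p_0,
\end{equation}
where $p_0=p_0(d,\lambda)<1/2$ is chosen in Section \ref{secgeom}. The constants $c,C$ may vary from line to line and may depend on $d$, $\ell$ and the law of $c_*$.

\section{Some previous results: regeneration times}\label{secregen}

We recall the construction of \cite[Section 5]{FK}. A vertex is \emph{open} if all edges touching it have $c_*\in[1/K,K]$. Each step of the walk receives a mark $0$ or $1$. The probability of a given step with mark $1$ is unchanged when a conductance varies within $[1/K,K]$, and it is bounded below if the step starts from an open vertex.

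Let $D$ be the first time $n\ge1$ such that either $X_n\cdot\lv\le X_0\cdot\lv$, or the $n$-th step has mark $0$ and starts from $X_0$ or from a neighbour of $X_0$. One defines successive stopping times, which we call \emph{candidates}. At a candidate, the walk has just made two steps $e_1$ from a strict record of the level and stands on an open vertex. A candidate \emph{fails} when $D$ occurs for the walk restarted there, and only then does one look for the next candidate. The time $\tau_1$ is the first candidate that never fails, and $\tau_2,\tau_3,\dots$ are obtained by iteration.

The \emph{block} $\mathcal B_j$ is the path between $\tau_j$ and $\tau_{j+1}$, translated to start at $0$, with $\tau_0=0$. Its duration, displacement and radius are denoted by $T_j$, $Y_j$ and $\chi_j$.

Let $\omega^x$ be $\omega$ with $c_*$ reset to $K$ on the edges touching $x$. Put
\[
\PR_x^K=\bE\bigl[P_x^{\omega^x}[\,\cdot\,]\bigr],\qquad \oP=\PR_0^K[\,\cdot\mid D=\infty],\qquad Q_x^\omega=P_x^{\omega^x}[\,\cdot\cap\{D=\infty\}].
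\]
Under $\oP$ we write $T,Y,\chi$ for $T_0,Y_0,\chi_0$, and we set $\bar y=\oE[Y]$. Let $\mathcal L_x$ be the set of edges that touch $x$ or have both endpoints at level at most $x\cdot\lv$. Let $\mathcal R_x$ be its complement. A \emph{history} at $x$ is a finite marked path from $0$ to $x$, cut into $j\ge1$ pieces.

\begin{proposition}[{\cite[Lemmas 5.1 and 6.1, Proposition 5.1, Theorems 5.1, 5.3 and 5.4]{FK}}]\label{propFK}
Let $p<\infty$. For $K$ large enough, $\PR_0^K[D=\infty]>0$ and the following holds.
\begin{enumerate}
\item[(R1)] Under $\PR$, $\PR_0^K$ and $\oP$, the $\tau_j$ are finite, and $(\mathcal B_j)_{j\ge1}$ are i.i.d., independent of $\mathcal B_0$, with the law of $\mathcal B_0$ under $\oP$. Apart from its endpoints, such a block lies strictly between the levels of its endpoints, and $Y\cdot\lv\ge2/\sqrt d$.
\item[(R2)] Under the same three laws, $\chi_0$ exceeds $r$ with probability at most $Cr^{-p}$.
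\item[(R3)] For each history $\eta$ at $x$ with $j$ pieces, there is a weight $a_x(\eta)\ge0$ depending only on the conductances in $\mathcal L_x$ such that
\[
P_0^\omega\bigl[\mathcal B_0,\dots,\mathcal B_{j-1}\text{ form }\eta,\ \text{the path after }\tau_j\in\cdot\,\bigr]=a_x(\eta)\,Q_x^\omega[\,\cdot\,].
\]
The measure $Q_x^\omega$ depends only on the conductances in $\mathcal R_x$. The sum $a_x=\sum_\eta a_x(\eta)$ is the quenched probability of an event that is decided at the first visit to $x$ and on which $x$ is open.
\end{enumerate}
\end{proposition}

Item (R3) is the factorization used in the proof of \cite[Theorem 5.4]{FK}. The proofs of these results do not use the tail assumption of \cite{FK}. They rest on \cite{Fri}, which treats all laws on $(0,\infty)$. We fix $p=100d^2$ and a corresponding $K$.

By (R1), different blocks use different edges, and at most $CL$ blocks start below level $L$. With (R2), this gives
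\begin{equation}\label{range}
\ES\bigl[\#\{\text{visited vertices of level at most }L\}\bigr]\le CL,\qquad L\ge1 .
\end{equation}

The vector $(Y,T)$ is not supported on an affine hyperplane. Indeed, each of the following paths is a block with positive probability:
\begin{itemize}
\item the path $0,e_1,2e_1,3e_1$;
\item the straight path to $5e_1$, with any positive number of returns from $2e_1$ to $e_1$ inserted;
\item for $i\ge2$, the path $0,e_1,e_1+e_i$, continued by steps $e_1$ until the first candidate.
\end{itemize}

\section{Weak areas and bottlenecks}\label{secgeom}

An edge is \emph{weak} if $c_*(e)<1$, and a vertex is weak if a weak edge touches it. Two vertices are $*$-adjacent if their sup distance is $1$. A \emph{cluster} is a $*$-connected component of weak vertices.

For $k>12d$, let $\mathcal A_{e,k}$ be the event that $B(e,k)$ contains a $*$-connected set of weak vertices of diameter at least $k/(12d)$. Let $\mathcal A_{e,12d}$ be the sure event, and define
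\[
\rho_e=\max\{k\ge12d:\ \mathcal A_{e,k}\text{ occurs}\}.
\]
For a set $\mathcal W$ of at most $m+2$ edges, let $\mathcal A_{e,k}^{\mathcal W}\supset\mathcal A_{e,k}$ be the same event with the edges of $\mathcal W$ declared weak.

On $\mathcal A_{e,k}^{\mathcal W}$ there is a self-avoiding $*$-path of $\lceil k/(12d)\rceil$ weak vertices, and it is touched by at least $k/(24d)-m-2$ truly weak edges. Counting such paths gives
\begin{equation}\label{peierls}
\bP[\mathcal A_{e,k}^{\mathcal W}]\le C\ee^{-6C_1k},
\end{equation}
provided $p_0$ in \eqref{norm} is small enough. Here $C_1\ge1$ is the constant of Lemma \ref{lembottle} below, which depends only on $d$ and $\lambda$. In particular $\rho_e<\infty$ almost surely. Since $\mathcal A_{e,2j}$ fails for $j\ge\rho_e$, we have:
\begin{equation}\label{diam}
\text{for $j\ge\rho_e$, every cluster meeting $B(e,j)$ has diameter less than $j/(6d)$.}
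\end{equation}

\begin{lemma}\label{lemsurf}
Write $\rho=\rho_e$. There is a set $\Sigma_e\subset B(e,2\rho-1)\setminus B(e,\rho)$ that meets every path from $B(e,\rho)$ to the complement of $B(e,2\rho-1)$ and has the following property. For $z\in\Sigma_e$, the resistance from $z$ to infinity through non-weak vertices only is at most $\ee^{C\rho}/w(e)$, with $C=C(d,\lambda)$.
\end{lemma}

\begin{proof}
For a finite $*$-connected set $A$, let $A^+$ be the union of $A$ and of the clusters that meet $A$ or are $*$-adjacent to it. Let $\partial A^+$ be the set of vertices outside $A^+$ that are $*$-adjacent to $A^+$ and are joined to infinity by a nearest-neighbour path avoiding $A^+$. This set contains no weak vertex, and it separates $A$ from infinity. It is connected for nearest-neighbour adjacency, by \cite[Lemma 2.23]{Kes} (see also \cite{Tim}). We take $\Sigma_e=\partial B(e,\rho)^+$, which lies in $B(e,2\rho-1)$ by \eqref{diam}.

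Let $I_n=\{x_e+ie_1:0\le i\le n\}$ with $n>2\rho$. By \eqref{diam}, the set $\partial I_n^+$ lies in the cone
\[
\Gamma=\bigcup_{i\ge0}B\Bigl(x_e+ie_1,\frac{\rho+i}{2d}\Bigr).
\]
It contains a point $x_e-ae_1$ with $a\ge1$, and such a point of $\Gamma$ lies in $B(e,\rho)$. It also contains a point $x_e+n'e_1$ with $n'>n$. Being connected, it meets $\Sigma_e$.

Hence each $z\in\Sigma_e$ is joined to the complement of $B(e,n)$ by a self-avoiding path of non-weak vertices inside $B(e,2\rho)\cup\Gamma$. The $i$-th box of $\Gamma$ lies above level $x_e\cdot\lv+(i-\rho)/(2\sqrt d)$. So the sum of $1/w(f)$ over all edges $f$ lying in $B(e,2\rho)\cup\Gamma$ is at most $\ee^{C\rho}/w(e)$. This bounds the resistance of the path uniformly in $n$.
\end{proof}

The \emph{bottleneck} of $e$ is
\[
b_e=1\wedge\max_{\pi}\min_{f\in\pi}c_*(f),
\]
where $\pi$ ranges over the paths from an endpoint of $e$ to $\Sigma_e$, stopped on reaching $\Sigma_e$.

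Suppose that $b_e<1$. Let $\Lambda$ be the set of vertices that can be reached from the endpoints of $e$ through edges with $c_*>b_e$, and let $\Pi_e$ be its edge boundary. The set $\Lambda$ avoids $\Sigma_e$, so $\Pi_e$ lies in $B(e,2\rho_e)$. An optimal path crosses $\Pi_e$, so $\max_{\Pi_e}c_*=b_e$.

Each axis-parallel line that meets $\Lambda$ contains at least two edges of $\Pi_e$. The endpoints of $e$ lie on $2d-1$ such lines, and any further vertex adds a line. Therefore
\begin{equation}\label{cut}
\text{either $\Pi_e$ is the set of the $m$ neighbours of $e$, or $|\Pi_e|\ge m+2$.}
\end{equation}

\begin{lemma}\label{lembottle}
There is $C_1=C_1(d,\lambda)$ such that $R_e\le\ee^{C_1\rho_e}/b_e$ and, for $z\notin B(e,2\rho_e)$,
\[
P_z^\omega[\text{hit }e]\le\ee^{C_1\rho_e}\,b_e\,P_z^\omega[\text{hit }B(e,2\rho_e)].
\]
\end{lemma}

\begin{proof}
For the first bound, follow an optimal path to $\Sigma_e$ and apply Lemma \ref{lemsurf}. The second bound is trivial if $b_e=1$. Otherwise, the walk must visit $\Sigma_e$ before it hits $e$. A union bound over the excursions from a vertex $y\notin\Lambda$ gives
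\begin{equation}\label{hitcut}
P_y^\omega[\text{hit }e]\le g(y,y)\,C_{\rm eff}(y\leftrightarrow e)\le g(y,y)\sum_{f\in\Pi_e}c(f).
\end{equation}
For $y\in\Sigma_e$, the right-hand side is at most $\ee^{C\rho_e}b_e$ by Lemma \ref{lemsurf}.
\end{proof}

\section{The resistance seen along the trajectory}\label{secsigma}

\subsection{Averages over the edges below a level}

Let $S_L=\{e:x_e\cdot\lv\le L\}$. For random variables $Z_e\ge0$, we write
\[
\av{Z_e}=\frac1L\sum_{e\in S_L}\ES[Z_e].
\]
An edge $e$ is \emph{exceptional} if $0\in B(e,2\rho_e)$. By \eqref{peierls}, the number of exceptional edges has finite mean. For the other edges, Lemma \ref{lembottle} gives
\begin{equation}\label{Hhat}
H_e\le\ee^{C_1\rho_e}b_e\widehat H_e,\qquad\text{where }\widehat H_e=P_0^\omega[\text{hit }B(e,6\rho_e)].
\end{equation}

For $A\ge1$, we call $e$ \emph{$A$-clean} if $\rho_e\le A$ and the following holds in $B(e,6\rho_e)$: all edges other than $e$ have $c_*\le A$, and all edges not touching $e$ have $c_*\ge1/A$. Put $\eps(A)=\ee^{-C_1A/2}+\bP[c_*\notin[1/A,A]]$.

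\begin{lemma}\label{lemav}
For all $L\ge1$, $k\ge12d$ and all Borel functions $F\ge0$,
\[
\av{\widehat H_e\1{\rho_e=k}F(c_*(e),b_e)}\le C\ee^{-5C_1k}\,\bE[F(c_*,b)].
\]
If the indicator that $e$ is not $A$-clean is inserted on the left, the right-hand side can be multiplied by $\eps(A)$.
\end{lemma}

\begin{proof}
If $b_e<1$, let $\mathcal W$ consist of the $m$ largest edges of $\Pi_e$. If $b_e=1$, let $\mathcal W=\emptyset$. We sum over the possible values of $\mathcal W$, of which there are at most $Ck^{dm}$, and we enlarge $\{\rho_e=k\}$ to $\mathcal A_{e,k}^{\mathcal W\cup\{e\}}$.

The probability of hitting $B(e,6k)$ does not depend on the edges lying in that box. So this probability, the enlarged event, $c_*(e)$ and $\max_{\mathcal W}c_*$ are independent. The expectation of the factor $F$ is at most $\bE[F(c_*,b)]$ if $\mathcal W\ne\emptyset$. Otherwise it is $\bE[F(c_*,1)]$, which is at most $C\bE[F(c_*,b)]$ because $\bP[b=1]>0$. Finally, \eqref{range} gives
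\[
\sum_{e\in S_L}\PR[\text{hit }B(e,6k)]\le Ck^{d+1}L .
\]
Together with \eqref{peierls}, this proves the first claim, with $\ee^{-5.5C_1k}$ in place of $\ee^{-5C_1k}$. It also proves the second claim for $k>A$.

Suppose now that $k\le A$ and that an edge $f$ violates cleanliness. We claim that some edge of $B(e,6k)$ outside $\mathcal W\cup\{e\}$ has $c_*\notin[1/A,A]$. This is clear if $f\notin\mathcal W$. If $f\in\mathcal W$, then $f$ is weak, so $c_*(f)<1/A$ and $f$ does not touch $e$. By \eqref{cut}, the set $\Pi_e\setminus\mathcal W$ is then nonempty, and its edges have $c_*\le c_*(f)$. This proves the claim.

We sum over the position of this edge and declare it weak as well. By independence, we gain the factor $\bP[c_*\notin[1/A,A]]$.
\end{proof}

For $t\ge1$, let
\[
y_e=\ee^{3C_1\rho_e}\,b_e\Bigl(1\wedge\frac{c_*(e)/b_e+1}{t}\Bigr)^2 .
\]
Since $t^{-2}\le CU(t)$, we have $\bE[b(1\wedge(c_*/b+1)/t)^2]\le CU(t)$. Lemmas \ref{lembottle} and \ref{lemav} thus give
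\begin{equation}\label{master}
\av{\rho_e^{2d+1}\1{e\text{ not exceptional}}\,H_e\bigl(1\wedge\tfrac{h_e+1}{t}\bigr)^2}\le C\av{\rho_e^{2d+1}\widehat H_ey_e}\le CU(t).
\end{equation}
The contribution of the edges that are not $A$-clean is at most $C\eps(A)U(t)$.

\subsection{Definition of the measure $\sigma$}

Let $\sigma_L(\cdot)=(\bar y\cdot\lv)\av{H_e\1{R_e\in\cdot}}$, and let $\widetilde\Psi(s)=\bE[b;1/b>s]$. Note that $\widetilde\Psi(s)=\Psi_-(s)$ for $s\ge1$.

\begin{lemma}\label{lemsigma}
Along some sequence $L\to\infty$, the measures $\sigma_L$ converge weakly on $[0,\infty)$ to a finite measure $\sigma$. For all $s>0$,
\begin{equation}\label{sigmabounds}
c\,\widetilde\Psi(Cs)\le\sigma((s,\infty))\le C\sum_{k\ge1}\ee^{-4C_1k}\,\widetilde\Psi(s\ee^{-C_1k}).
\end{equation}
\end{lemma}

\begin{proof}
The masses of the $\sigma_L$ are bounded by \eqref{range}. The exceptional edges contribute at most a fixed finite measure divided by $L$. The contribution of the other edges satisfies the upper bound in \eqref{sigmabounds}, by \eqref{Hhat} and Lemmas \ref{lembottle} and \ref{lemav}. This gives tightness and the upper bound.

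For the lower bound, fix $A_0$ with $\bP[1\le c_*\le A_0]>0$. Given $x$, let $e=\{x+3de_1,x+(3d+1)e_1\}$, and let $M_e$ be the largest value of $c_*$ among the neighbours of $e$. From $x$, the walk can follow the axis until it is at sup distance $1$ from $e$. It can then move among the vertices at sup distance $1$ from $e$, and enter $e$ through the largest neighbour.

Require that $M_e\le A_0$, and that the other edges of $\mathcal R_x$ touching the vertices used before entering $e$ have $c_*\in[1,A_0]$. If $x$ is open, this route has probability at least $c(M_e\wedge1)$. Moreover $R_e\ge c/M_e\ge c'/(M_e\wedge1)$. These requirements only involve $\mathcal R_x$, so they are independent of $a_x$. Hence
\[
\bE[H_e;\,R_e\ge c's]\ge c\,\bE[a_x]\,\widetilde\Psi(s).
\]
The sum of $\bE[a_x]$ over the vertices of level at most $L-3d$ is at least the mean number of regeneration points there, which is at least $cL$ for large $L$. We conclude by letting $L\to\infty$.
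\end{proof}

Integrating \eqref{sigmabounds} against the law of $c_*\mathcal E$, we obtain
\begin{equation}\label{Tbounds}
c\,\Psi(Ct)\le\mathcal T(t)\le C\sum_{k\ge1}\ee^{-4C_1k}\,\bE\bigl[\Psi\bigl(t\ee^{-C_1k}/(2\mathcal E)\bigr)\bigr],\qquad\int_0^ts\,\mathcal T(s)\,ds\asymp V(t).
\end{equation}
The last relation uses $U(t/a)\le(1\vee a^2)U(t)$. Since $\bE[b\cdot(1/b)]=1$, we also obtain $\int u\,\sigma(du)<\infty$.

\subsection{The tail of $\sigma$ in the presence of walls}

\begin{lemma}\label{lemwall}
If $\Psi_-$ is regularly varying with index $-\alpha$, where $\alpha\in[1,2)$, then $\sigma((s,\infty))\sim C\Psi_-(s)$ for some $C>0$.
\end{lemma}

\begin{proof}
\step{Step 1: an estimate for independent variables}
Let $c_1,\dots,c_m$ be i.i.d.\ copies of $c_*$ with maximum $M$, and let $w_1,\dots,w_m>0$. We claim that, for each $i$, there is a constant $\theta_i$ such that
\begin{equation}\label{iid}
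\bE\Bigl[c_i;\ \sum_kw_kc_k<1/s\Bigr]\sim\theta_i\Psi_-(s).
\end{equation}
The function $G(x)=\Psi_-(1/x)$ is regularly varying at $0$ with index $\alpha$, and $\bP[M\in dx]=x^{-1}G(dx)$. By Karamata's theorem, $\bP[M<x]$ is regularly varying at $0$ with index $\alpha-1$. So $\bP[c_*<x]$ is regularly varying at $0$ with index $\beta=(\alpha-1)/m$.

It follows that, as $x\to0$, the law of $(c_k/M)_k$ given $M=x$ converges to the law of a vector $\Theta$. One uniformly chosen coordinate of $\Theta$ equals $1$, and the others are i.i.d.\ with distribution function $u^\beta$ on $[0,1]$. Integrating against $G(dx)$ gives \eqref{iid}, with $\theta_i=\bE[\Theta_i(\sum_kw_k\Theta_k)^{-\alpha}]$.

\step{Step 2: clean edges}
Fix $A$, and let $e$ be $A$-clean and not exceptional. Let $f_1,\dots,f_m$ be its neighbours and $z_1,\dots,z_m$ their outer endpoints. Put $c_i=c_*(f_i)$, $w_i=w(f_i)/w(e)$ and $M_e=\max_ic_i$.

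If $R_e>s$ and $s$ is large, then $b_e\le C_A/s<1/A$. By cleanliness, $\Pi_e$ then consists of the neighbours of $e$, so $M_e\le C_A/s$. We may therefore assume that $M_e$ is small.

Let $g^\circ$ be the Green function of the network from which $e$ and its neighbours are removed. Going straight from $z_i$ to $\Sigma_e$ and using Lemma \ref{lemsurf}, we get $g^\circ(z_i,z_i)\le C_A/w(e)$. By \eqref{hitcut}, the walk started at $z_i$ hits $e$ with probability at most $C_AM_e$. Hence
\[
\frac1{R_e}=\sum_iw_ic_i\,P^\omega_{z_i}[\text{never hit }e]=(1+O_A(M_e))\sum_iw_ic_i .
\]
Let $g^\dagger$ be the Green function of the walk killed on hitting $e$. Then $H_e=\sum_ic(f_i)g^\dagger(0,z_i)$. By the resolvent identity,
\[
0\le g^\circ(0,z_i)-g^\dagger(0,z_i)=\sum_kg^\dagger(0,z_k)c(f_k)g^\circ(z_k,z_i)\le C_AH_e/w(e).
\]
Therefore
\[
H_e=(1+O_A(M_e))\sum_ic_i\,w(f_i)\,g^\circ(0,z_i).
\]

\step{Step 3: conclusion}
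Given that $M_e<1$, the vector $(c_i)$ is independent of $g^\circ$ and of the event that $e$ is clean and not exceptional. Also, $w(f_i)g^\circ(0,z_i)\le C_AP_0^\omega[\text{hit }B(e,2)]$ on that event. By Step 2, \eqref{iid} and \eqref{range}, such edges contribute
\[
(\Gamma_{A,L}+o(1))\Psi_-(s)
\]
to $\sigma_L((s,\infty))$ as $s\to\infty$. This holds uniformly in $L$, and $\Gamma_{A,L}\le C_A$ does not depend on $s$.

The exceptional edges contribute $O(1/L)$. The remaining edges contribute at most $C\eps(A)\Psi_-(s)$, by Lemma \ref{lemav} and Potter's bounds. Let $L\to\infty$ along a subsequence on which $\Gamma_{A,L}$ converges. We find that the upper and lower limits of $\sigma((s,\infty))/\Psi_-(s)$ are finite and differ by at most $C\eps(A)$. As $A$ is arbitrary, this ratio converges. Its limit is positive by \eqref{sigmabounds}.
\end{proof}

\section{The duration of a block is carried by one edge}\label{secone}

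\subsection{Number of crossings of one edge}

\begin{lemma}\label{lemcross}
Let $z$ be an endpoint of $e$. Then $|E_z^\omega[N_e]-h_e|\le1$ and $E_z^\omega[N_e^2]\le3(h_e+1)^2$. For each $\varphi\in\Phi$, there is a bounded deterministic function $\vartheta$, vanishing at infinity, such that for all $t>0$
\[
\bigl|E_z^\omega[\varphi(N_e/t)]-E[\varphi(h_e\mathcal E/t)]\bigr|\le\vartheta(h_e)\Bigl(1\wedge\frac{h_e+1}t\Bigr)^2 ,
\]
where $E$ averages over $\mathcal E$ only.
\end{lemma}

\begin{proof}
The function $g(z,\cdot)$ is the voltage of a unit current from $z$ to infinity, so $c(e)|g(z,e^+)-g(z,e^-)|\le1$. Decomposing at the last visit to $\{e^-,e^+\}$ gives
\[
k_+g(z,e^+)+k_-g(z,e^-)=1,
\]
where $k_\pm\ge0$ and $k_++k_-=w(e)/R_e$. So $R_e/w(e)$ lies between $g(z,e^+)$ and $g(z,e^-)$. Since $E_z^\omega[N_e]=c(e)(g(z,e^+)+g(z,e^-))$, the first claim follows.

After each crossing the walk stands on an endpoint of $e$. The Markov property therefore gives
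\[
(h_e-1)_+^k\le E_z^\omega\binom{N_e}k\le(h_e+1)^k,\qquad k\ge1 .
\]
This implies the second claim. It also shows that all moments of $N_e/h_e$ converge to those of $\mathcal E$, uniformly as $h_e\to\infty$. So $\Delta(u)=|P_z^\omega[N_e>uh_e]-\ee^{-u}|$ satisfies $\sup\Delta\to0$ and $\int u\Delta(u)\,du\to0$.

The difference in the last claim is at most $\int|\varphi'(x)|\Delta(xt/h_e)\,dx$. Since $\varphi'$ has compact support and $|\varphi'(x)|\le Cx$, this is at most
\[
C\min\Bigl\{\sup\Delta,\ (h_e/t)^2\int u\Delta(u)\,du\Bigr\}.
\]
For bounded $h_e$, we use the second claim and $|\varphi(x)|\le C(x\wedge1)^2$ instead.
\end{proof}

Put $n_e=(1\wedge N_e/t)\1{e\text{ not exceptional}}$. By Lemma \ref{lemcross} and \eqref{master},
\begin{equation}\label{nsq}
\av{\rho_e^{2d+1}n_e^2}\le CU(t),\qquad\av{\rho_e^{2d+1}n_e^2\,\1{e\text{ not $A$-clean}}}\le C\eps(A)U(t).
\end{equation}

\subsection{Two edges of the same block rarely both matter}

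For a block, let
\[
G_t=\sum_{e\ne e'}(1\wedge N_e/t)(1\wedge N_{e'}/t),
\]
where the sum runs over the edges crossed in that block.

\begin{proposition}\label{proppair}
We have $\oE[G_t]\le CU(t)$ for $t\ge1$. If $V$ is unbounded, then $\oE[G_t]=o(U(t))$.
\end{proposition}

\begin{proof}
Fix $A\ge1$. Blocks with $T\le A$ contribute at most $A^2/t^2$. Call a pair $e\ne e'$ in $S_L$ \emph{linked} if both edges are crossed in one block $\mathcal B_j$ with $j\ge1$ and $T_j>A$. There are finitely many exceptional edges, so the law of large numbers and Fatou's lemma give
\begin{equation}\label{fatou}
\oE[G_t;T>A]\le C\liminf_{L\to\infty}\frac1L\,\ES\Bigl[\sum_{\text{linked pairs}}n_en_{e'}\Bigr].
\end{equation}
Call a pair \emph{far} if the boxes $B(e,2\rho_e)$ and $B(e',2\rho_{e'})$ are disjoint, and \emph{near} otherwise.

\step{Step 1: far pairs}
For a far pair, we claim that
\begin{equation}\label{twoedges}
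E_0^\omega[n_e^2n_{e'}^2]\le C\,P_0^\omega[\text{hit }B(e,2\rho_e)\cup B(e',2\rho_{e'})]\;y_e\,y_{e'} .
\end{equation}
We may assume that neither edge is exceptional. If $h_e+1\ge t$, we bound $n_e^2$ by the indicator of hitting $e$, which we attach to the hitting time. Otherwise we bound it by $N_e^2/t^2$, which is a sum over two crossing times. We do the same for $e'$. We then order these times, of which there are at most four, and apply the Markov property successively.

The first time attached to $e$ is reached from $0$ or from an endpoint of $e'$, hence from outside $B(e,2\rho_e)$. By Lemma \ref{lembottle}, it contributes a factor $\ee^{C_1\rho_e}b_e$. Each sum over a crossing time of $e$ contributes a further factor of at most $h_e+1$. The same holds for $e'$. The earliest of all the times also contributes the probability of hitting one of the two boxes. This proves \eqref{twoedges}.

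Fix $x\in\Z^d$ and consider the pairs in $S_L$ with $x_{e'}-x_e=x$. The proof of Lemma \ref{lemav} applies to the two disjoint boxes simultaneously, because the probability of hitting their union is independent of the edges lying in them. Hence
\[
\frac1L\sum_{x_{e'}-x_e=x}\ES[n_e^2n_{e'}^2;\text{ far}]\le CU(t)^2 .
\]
By (R1), the mean number of linked pairs with $x_{e'}-x_e=x$ is at most $CL\,\oE[\chi^d;\,2\chi\ge|x|,\,T>A]$. By the Cauchy--Schwarz inequality, far pairs contribute at most $C\eps'(A)U(t)$ to \eqref{fatou}, where
\[
\eps'(A)=\sum_{x\in\Z^d}\oE[\chi^d;\,2\chi\ge|x|,\,T>A]^{1/2}.
\]
This series converges by (R2), and its sum tends to $0$ as $A\to\infty$.

\step{Step 2: near pairs}
By symmetry we may assume that $\rho_{e'}\le\rho_e$. Then $|x_e-x_{e'}|\le4\rho_e$ and $B(e',2\rho_{e'})\subset B(e,6\rho_e)$.

Suppose first that $e$ is not $A$-clean. With $J=(1+|x_e-x_{e'}|)^{d+1}$, we write
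\[
n_en_{e'}\le\eps(A)^{-1/2}Jn_e^2+\eps(A)^{1/2}J^{-1}n_{e'}^2 .
\]
We sum the first term over $e'$ and the second over $e$. By \eqref{nsq}, these pairs contribute at most $C\eps(A)^{1/2}U(t)$.

Suppose now that $e$ is $A$-clean, so that $c_*(e')\le A$. If $b_{e'}<1$, the cut $\Pi_{e'}$ contains an edge that does not touch $e$. Indeed, only $m+1$ edges touch $e$, and some neighbour of $e'$ is not among them, so \eqref{cut} applies. Hence $b_{e'}\ge1/A$ in all cases, and $h_{e'}\le C_A$.

By Lemma \ref{lemcross} and \eqref{range}, $\av{n_{e'}^2\1{h_{e'}\le C_A}}\le C_A'/t^2$. Each edge belongs to a number of such pairs that is bounded in terms of $A$. By the Cauchy--Schwarz inequality and \eqref{nsq}, these pairs contribute at most $C_A\sqrt{U(t)}/t$.

\step{Step 3: conclusion}
We have shown that
\[
\frac{\oE[G_t]}{U(t)}\le C\bigl(\eps'(A)+\eps(A)^{1/2}\bigr)+\frac{C_A}{\sqrt{V(t)}}+\frac{A^2}{V(t)} .
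\]
Taking $A=1$ gives the first claim. Letting $t\to\infty$ and then $A\to\infty$ gives the second.
\end{proof}

\subsection{Proof of Theorem \ref{thtail}}

In a block, $T=\sum_eN_e$, so
\[
(1\wedge T/t)^2\le\sum_e(1\wedge N_e/t)^2+G_t .
\]
Arguing as in \eqref{fatou} and using \eqref{nsq}, the sum on the right has mean at most $CU(t)$. With Proposition \ref{proppair}, this gives the upper bound in (1).

Let $V$ be unbounded and $\varphi\in\Phi$. Since $\varphi(0)=0$ and $\varphi,\varphi',\varphi''$ are bounded, we have
\[
|\varphi(x+x')-\varphi(x)-\varphi(x')|\le C(x\wedge1)(x'\wedge1).
\]
By induction, $|\varphi(T/t)-\sum_e\varphi(N_e/t)|\le CG_t$, and the right-hand side has mean $o(U(t))$.

The reward $\sum_e\varphi(N_e/t)$ of a block is bounded by $C\chi^d$. The law of large numbers therefore holds in $L^1$, and it gives
\[
\oE\Bigl[\sum_e\varphi(N_e/t)\Bigr]=(\bar y\cdot\lv)\lim_{L\to\infty}\frac1L\sum_{e\in S_L}\ES[\varphi(N_e/t)].
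\]
We apply Lemma \ref{lemcross} at the hitting time of $e$. Since $c_*(e)$ is independent of $(H_e,R_e)$, the main term is $\int\bE[\varphi(2uc_*\mathcal E/t)]\,\sigma_L(du)$. Along the sequence of Lemma \ref{lemsigma}, it converges to the integral in (2). By \eqref{master} and \eqref{range}, the error in the limit is at most
\[
CU(t)\sup_{h>A}\vartheta(h)+CA^2/t^2
\]
for every $A\ge1$. This is $o(U(t))$, which proves (2).

The lower bound in (1) is trivial if $V$ is bounded. Otherwise it follows from (2) and \eqref{Tbounds}, applied with $\varphi(x)\asymp(x\wedge1)^2$.

For (3), we may assume that $V$ is unbounded. Squeezing the indicator of $(1,\infty)$ between functions of $\Phi$, we deduce from (2) that, for every $a>1$,
\begin{equation}\label{squeeze}
\mathcal T(at)-o(U(t))\le\oP[T>t]\le\mathcal T(t/a)+o(U(t)).
\end{equation}
Suppose that one of the two tails is regularly varying with index $-\alpha>-2$. By Karamata's theorem and either (1) or \eqref{Tbounds}, that tail is of order $U(t)$. Then \eqref{squeeze} shows that the two tails are equivalent.

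Finally, by L\'evy's criterion and (1), $T$ is attracted to the Gaussian law if and only if $\oP[T>t]=o(U(t))$. By \eqref{squeeze}, this is equivalent to $\mathcal T=o(U)$. By \eqref{Tbounds} and dominated convergence, it is equivalent to $\Psi=o(U)$, that is, to the slow variation of $V$.\qed

\subsection{Tail of the duration of a block}

We need two facts about independent variables $\xi,\xi'\ge0$, where $\xi'$ is not identically zero and the tail of $\xi$ is regularly varying with index $-\alpha$.
\begin{itemize}
\item If $\xi'$ has a moment of order greater than $\alpha$, the tail of $\xi\xi'$ is equivalent to a positive multiple of the tail of $\xi$. This is Breiman's lemma, which follows from Potter's bounds.
\item If $\alpha>0$ and the tail of $\xi'$ is either regularly varying with index $-\alpha$ or of smaller order than that of $\xi$, then the tail of $\xi\xi'$ is regularly varying with index $-\alpha$ \cite[p.~245]{EG}.
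\end{itemize}

\begin{proposition}\label{proptail}
If the law of $c_*$ has index $\alpha\in[0,2)$, then $\oP[T>t]$ is regularly varying with index $-\alpha$. If $\alpha<1$, or if $\Psi_+(t)\sim1/t$, then $\oP[T>t]\sim C\Psi_+(t)$.
\end{proposition}

\begin{proof}
By Theorem \ref{thtail}, it is enough to consider $\mathcal T$. Recall that $\int u\,\sigma(du)<\infty$. The last two cases thus follow from Breiman's lemma and from dominated convergence, respectively.

Let $\alpha\in[1,2)$. If $\Psi_-$ is regularly varying with index $-\alpha$, then $\sigma((s,\infty))\sim C\Psi_-(s)$ by Lemma \ref{lemwall}. Otherwise $\Psi_-=o(\Psi_+)$, and then $\sigma((s,\infty))=o(\Psi_+(s))$ by \eqref{sigmabounds}, Potter's bounds and dominated convergence. In both cases the second fact applies to the product of $c_*$ and a variable with law proportional to $\sigma$. Breiman's lemma handles the remaining factor $2\mathcal E$.
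\end{proof}

\section{From the annealed law to the quenched law}\label{secquenched}

\subsection{Two walks rarely regenerate at the same point}

\begin{lemma}\label{lemtwo}
We have $\sum_{x:\,x\cdot\lv\le n}\bE[a_x^2]\le Cn^{2/3}$ for $n\ge1$.
\end{lemma}

\begin{proof}
\step{Step 1: reduction to a non-intersection estimate}
For a constant $r_0$ to be chosen, let
\[
q_n=\bE\bigl[(Q_0^\omega\otimes Q_0^\omega)[\text{the two paths share no vertex with level in }(r_0,n]]\bigr].
\]
Run two independent walks in the same environment. Let $E_x$ be the event that both regenerate at $x$ and that they share no vertex with level in $x\cdot\lv+(r_0,n]$. By (R3), $E_x$ has annealed probability $\bE[a_x^2]\,q_n$.

If $E_x$ and $E_y$ both occur, with $x$ and $y$ at levels in $[0,n]$, then these levels differ by at most $r_0$. By (R1), a bounded number of these events occur. It therefore suffices to prove that $q_n\ge cn^{-2/3}$ for large $n$.

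\step{Step 2: two walks in independent environments}
The vector $u=e_2-(e_2\cdot\lv/e_1\cdot\lv)e_1$ has level $0$, so it is not parallel to $\bar y$. Choose a linear form $\psi$ with $\psi(\bar y)=0$ and $\psi(u)=1$.

Let $R_0$ be a large constant. Let $\pi$ be a straight path from $0$ to a point $z$ of the positive $e_1$-axis. Let $\pi'$ go from $0$ to $2e_1$, then make steps $e_2$, and end at a point $z'$ with at least $3\sqrt d$ steps $e_1$. We choose the lengths so that
\[
|(z-z')\cdot\lv|\le1\qquad\text{and}\qquad\psi(z'-z)\ge R_0 .
\]
Let $r_0$ be the larger of the levels of $z$ and $z'$.

Build two paths from $z$ and $z'$ out of i.i.d.\ blocks with law $\oP$. At each step, add a block to the path whose endpoint has the lower level. Let $\Delta$ be $\psi$ of the endpoint of the second path minus $\psi$ of the endpoint of the first. This is a martingale with increments $\pm\psi(Y)$, and $\psi(Y)$ has positive variance by Section \ref{secregen}.

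Suppose that $R\ge R_0$, that all blocks so far, including the new one, have radius at most $\sqrt R$, and that $\Delta\ge R/10$ when the new block is added. Then the new block stays at distance at least $10d$ from the other path. Indeed, all blocks of the other path start no higher than the new block does. By (R1), only a bounded number of its last blocks can come within distance $10d$ of the new one. If one of them did, we would have $|\Delta|\le C\sqrt R$, a contradiction.

For $R=R_0,2R_0,4R_0,\dots$, we run a stage that starts with $\Delta\ge R$. It succeeds when $\Delta\ge2R$. It fails if, before that, $\Delta\le R/10$ or a block has radius larger than $\sqrt R$. By Wald's identity and (R2), its mean length is at most $CR^2$. By (R2) again, large blocks contribute $o(1)$ to the probability of failure and to the mean overshoot. Optional stopping then shows that the stage succeeds with probability at least $9/19-o(1)$. This exceeds $2/5$ if $R_0$ is large.

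Since $\log_2(5/2)<4/3$, we reach the first value $R\ge C'\sqrt n$ with probability at least $cn^{-2/3}$. A further $Cn$ steps bring both paths above level $2n$. If $C'$ is large, Kolmogorov's inequality and (R2) show that, with probability at least $1/2$, these steps keep $\Delta\ge R/10$ and have radii at most $\sqrt R$.

Let $\mathcal K$ be the set of pairs $(\kappa,\kappa')$ of marked paths from $z$ and $z'$, stopped on first exceeding level $2n$, along which $D$ does not occur, and which are at distance at least $10d$ from each other. We have proved that
\begin{equation}\label{indep}
\sum_{(\kappa,\kappa')\in\mathcal K}\PR_z^K[\kappa]\,\PR_{z'}^K[\kappa']\ge cn^{-2/3}.
\end{equation}

\step{Step 3: two walks in the same environment}
Work in $\omega^0$ and require all vertices of $\pi\cup\pi'$ to be open. This has positive probability, and the two walks then follow $\pi$ and $\pi'$ with marks $1$ with probability at least $c$.

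Let $(\kappa,\kappa')\in\mathcal K$. As $z$ is open and $D$ does not occur along $\kappa$, the quenched probability of $\kappa$ equals $P_z^{\omega^z}[\kappa]$. It depends only on the edges of $\mathcal R_z$ that touch $\kappa$. None of these edges touches $\pi$ or $\kappa'$. None touches $\pi'$ either, because the vertices of $\pi'$ above level $z\cdot\lv-1$ are within distance $2\sqrt d$ of $z'$. The same holds with the roles of the two walks exchanged.

The annealed probability therefore factorizes. By \eqref{indep}, with probability at least $cn^{-2/3}$ the walks follow $\pi,\pi'$ and then a pair in $\mathcal K$. If neither walk later returns to level $n$ or below, the event defining $q_n$ occurs. Such a return requires one of the first $Cn$ blocks to have radius at least $cn$, which has probability $O(n^{1-p})$. Hence $q_n\ge cn^{-2/3}$.
\end{proof}

\subsection{A variance inequality}

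\begin{proposition}\label{propvar}
Let $F$ be a function of $n$ blocks with $|F|\le1$. Suppose that replacing any one argument $\mathfrak b$ by $\mathfrak b'$ changes $F$ by at most $\delta(\mathfrak b)+\delta(\mathfrak b')$, where $0\le\delta\le2$. Then
\[
\mathbf{Var}\bigl(E_0^\omega[F(\mathcal B_1,\dots,\mathcal B_n)]\bigr)\le Cn^{3/4}\,\oE[\delta(\mathcal B_0)^2]+C/n .
\]
\end{proposition}

\begin{proof}
\step{Step 1: decomposition over regeneration points}
Under $\PR$, write $F-\ES[F]=\sum_{j=1}^nf_j(\mathcal B_1,\dots,\mathcal B_j)$ as a sum of martingale differences. For a history $\eta$ with $j\le n$ pieces, let $f_\eta$ be $f_j$ with its first $j-1$ arguments read from $\eta$. For longer histories, let $f_\eta=0$. Then $\oE[f_\eta(\mathcal B_0)]=0$ and $|f_\eta|\le\delta^*:=\delta+\oE[\delta]$. By (R3),
\[
E_0^\omega[F]-\ES[F]=\sum_xZ_x,\qquad Z_x=\sum_\eta a_x(\eta)\zeta_x(\eta),\qquad\zeta_x(\eta)=\int f_\eta(\mathcal B_0)\,dQ_x^\omega ,
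\]
and $\bE[\zeta_x(\eta)]=0$.

Put $r=n^{1/(24d)}$. The sum of the $Z_x$ over $|x|>nr$ is bounded in absolute value by $4nP_0^\omega[\max_{j<n}\chi_j>r]$. By (R2), its $L^2$-norm is $O(n^{-1/2})$.

\step{Step 2: localization}
Let $\theta$ be the exit time from $B(x,r)$. In the definition of $\zeta_x(\eta)$, replace $\{D=\infty\}$ by $\{D>\theta\}$. Also replace $\tau_1$ by the first candidate before $\theta$ that has not failed by time $\theta$, the integrand being $0$ if there is none. The two integrands agree when $\chi_0\le r$, because $D>\tau_1$ implies $D=\infty$.

Subtract from the new quantity its $\bP$-mean and call the result $\widehat\zeta_x(\eta)$. It is centered, and it depends only on the edges of $\mathcal R_x$ lying in $B(x,r+1)$. Uniformly in $\eta$,
\[
|\widehat\zeta_x(\eta)-\zeta_x(\eta)|\le\eps_x:=CP_x^{\omega^x}[\chi_0>r]+Cr^{-p},\qquad\text{and}\quad\bE[\eps_x^2]\le Cr^{-p}.
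\]
Let $\widehat Z_x=\sum_\eta a_x(\eta)\widehat\zeta_x(\eta)$. Since $a_x\le1$, replacing $Z_x$ by $\widehat Z_x$ for all $|x|\le nr$ costs at most $C(nr)^dr^{-p/2}=O(n^{-1/2})$ in $L^2$.

\step{Step 3: orthogonality}
Suppose that $|x-y|>2r+2$ and $x\cdot\lv\le y\cdot\lv$. Then $\widehat\zeta_y(\eta)$ is independent of the pair $(\widehat Z_x,a_y(\eta))$, so $\bE[\widehat Z_x\widehat Z_y]=0$.

Moreover, $|\widehat Z_x|\le a_x(\int\delta^*dQ_x^\omega+\eps_x)$, and the two factors are independent by (R3). Hence, by Lemma \ref{lemtwo},
\[
\bE\Bigl[\Bigl(\sum_{|x|\le nr}\widehat Z_x\Bigr)^2\Bigr]\le Cr^d\sum_{|x|\le nr}\bE[a_x^2]\,\bigl(\oE[\delta^2]+r^{-p}\bigr)\le Cr^d(nr)^{2/3}\bigl(\oE[\delta^2]+r^{-p}\bigr).
\]
We conclude by noting that $r^{d+2/3}\le n^{1/12}$.
\end{proof}

\section{Process convergence}

\subsection{Quenched limit of the position and the clock}

Assume that the law of $c_*$ has index $\alpha\in(0,2]$, or that $V$ is bounded. By Theorem \ref{thtail} and Proposition \ref{proptail}, we can choose a nondecreasing, regularly varying sequence $\nu_k$ such that
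\begin{itemize}
\item $k\oP[T>\nu_k]\to1$ if $\alpha<2$;
\item $k\oE[(T\wedge\nu_k)^2]\sim\nu_k^2$ if $\alpha=2$;
\item $\nu_k=\sqrt k$ if $V$ is bounded.
\end{itemize}
In all cases $k\oE[(1\wedge T/\nu_k)^2]\asymp kU(\nu_k)\asymp1$. Let $\mu_k=0$ if $\alpha<1$, let $\mu_k=\oE[T;T\le\nu_k]$ if $\alpha=1$, and let $\mu_k=\oE[T]$ otherwise. Define
\[
\Xi_k(s)=\Bigl(\frac1{\sqrt k}\sum_{1\le j\le ks}(Y_j-\bar y),\ \frac1{\nu_k}\sum_{1\le j\le ks}(T_j-\mu_k)\Bigr).
\]

\begin{proposition}\label{propXi}
For $\bP$-a.e.\ $\omega$, under $P_0^\omega$, the process $\Xi_k$ converges in law in the $J_1$-topology. The limit is $(\mathrm{Cov}(Y)^{1/2}W,\mathcal S_\alpha)$ if $V$ is unbounded. It is a Brownian motion with covariance $\mathrm{Cov}(Y,T)$ if $V$ is bounded.
\end{proposition}

\begin{proof}
Under $\PR$, this is the functional limit theorem for i.i.d.\ arrays \cite[Theorem 16.14]{Kal}. For $\alpha<2$, the two limits are independent because they are the Gaussian part and the jump part of one L\'evy process. For $\alpha=2$, they are independent because $\oE[|Y|T]<\infty$ and $\sqrt k/\nu_k\to0$, so that the cross covariance vanishes.

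Fix an integer time horizon. Let $F$ be bounded by $1$ and $1$-Lipschitz for a $J_1$-metric dominated by the uniform distance. Proposition \ref{propvar} applies to $F(\Xi_k)$ with $\delta=2\wedge(|Y|/\sqrt k+T/\nu_k)$, and $\oE[\delta^2]\le C/k$. Hence
\[
\mathbf{Var}(E_0^\omega[F(\Xi_k)])\le Ck^{-1/4}.
\]
Apply the Borel--Cantelli lemma to a countable convergence-determining family of such functions. This gives the quenched convergence along $k=i^5$.

For a general $k$, let $k'$ be the next fifth power. Then $k'/k\to1$ and $\nu_{k'}/\nu_k\to1$. Also $k|\mu_{k'}-\mu_k|/\nu_k\to0$, since for $\alpha=1$ this quantity is at most $Ck\oP[\nu_k<T\le\nu_{k'}]$. So $\Xi_k$ is obtained from $\Xi_{k'}$ by rescalings of time and space that tend to the identity, up to a deterministic error that vanishes locally uniformly. The full sequence therefore converges.
\end{proof}

\subsection{Proof of Theorem \ref{thmain}}

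Let $N(t)=\max\{j\ge0:T_1+\dots+T_j\le t\}$. For $n\ge\tau_1$, the position $X_n$ differs from $X_{\tau_1}+\sum_{1\le j\le N(n-\tau_1)}Y_j$ by at most the radius of the current block. By (R2), $\max_{j\le k}\chi_j=o(k^{1/4})$ almost surely. As $\tau_1<\infty$, neither this error nor the shift by $\tau_1$ affects the limits below. We set
\[
v_0=\bar y/\|\bar y\|,\qquad M_d=\|\bar y\|^{-1/2}(I-v_0v_0^{\mathsf T})\,\mathrm{Cov}(Y)^{1/2}.
\]
The matrix $M_d$ has rank $d-1$ by Section \ref{secregen}. Note that $Y_j^\perp=(Y_j-\bar y)^\perp$. All convergences below are under $P_0^\omega$, for $\bP$-a.e.\ $\omega$.

\step{Step 1: the case $\alpha\in[1,2]$}
Choose integers $k=k_n$ with $k\mu_k\sim n$, and put
\[
u_n=\|\bar y\|\,n/\mu_k,\qquad s_n=\|\bar y\|\,\nu_k/\mu_k .
\]
We have $k\mu_k/\nu_k\to\infty$, by Karamata's theorem when $\alpha=1$. We also have $\sqrt k=o(s_n)$.

We use the following result \cite[Theorem 13.7.1]{Whitt}. If $c_n\to\infty$ and $c_n(x_n-\mathrm{id})\to x$ in $M_1$, where the $x_n$ are unbounded above and $x(0)=0$, then $c_n(x_n^{-1}-\mathrm{id})\to-x$ in $M_1$. We apply it to
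\[
x_n(s)=\frac1{k\mu_k}\sum_{1\le j\le ks}T_j,\qquad c_n=\frac{k\mu_k}{\nu_k}.
\]
By Proposition \ref{propXi}, jointly with the first coordinate of $\Xi_k$,
\[
\Bigl(\frac{N(nt)-nt/\mu_k}{\nu_k/\mu_k}\Bigr)_t\xrightarrow{(d)}-\mathcal S_\alpha .
\]
In particular $N(nt)/k\to t$ locally uniformly, in probability.

The quantity $X_{\lfloor nt\rfloor}\cdot v_0-\|\bar y\|N(nt)$ is of order $\sqrt k$, locally uniformly in $t$, and this is negligible compared to $s_n$. The transverse limit follows by composition. The stated properties of $u_n$ and $s_n$ follow from their definition and from $kU(\nu_k)\asymp1$. When $\alpha>1$, the speed is $v=\bar y/\oE[T]$.

\step{Step 2: the case $\alpha\in(0,1)$}
Let $k=\lceil1/\oP[T>n]\rceil$ and $u_n=\|\bar y\|k$. Then $\nu_k\sim n$, and $u_n\sim C/\Psi_+(n)$ by Proposition \ref{proptail}. Since $\mathcal S_\alpha$ is strictly increasing, $N(nt)/k$ converges to the continuous process $\mathcal S_\alpha^{-1}(t)$, jointly with $\Xi_k$. We conclude by composition, as in \cite[Section 11]{FK}.

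\step{Step 3: the case $\alpha=0$}
Define $k$ and $u_n$ as in Step 2. Choose an increasing sequence $t_i$ with $\oP[T>t_i]\sim i^{-5}$. Slow variation gives $\oE[T;T\le2t]=o(t\,\oP[T>t])$. Hence, under $\PR$,
\[
\Bigl(i^{-5/2}\sum_{1\le j\le i^5s}(Y_j-\bar y),\ \sum_{1\le j\le i^5s}2\wedge\frac{T_j}{t_i}\Bigr)_s
\]
converges to $\mathrm{Cov}(Y)^{1/2}W$ and twice an independent Poisson process of rate $1$. Proposition \ref{propvar}, with $\oE[\delta^2]\le Ci^{-5}$, makes this convergence quenched, exactly as in Proposition \ref{propXi}.

The second coordinate first exceeds $1$ at time $(N(t_i)+1)/i^5$. So $N(t_i)/i^5$ converges to $\mathcal E$, jointly with the first coordinate.

The ordered variables $N(t_{i-1})/i^5\le N(t_{i+1})/i^5$ have the same limit law, so their difference tends to $0$ in probability. We may assume that $t_i\ge2t_{i-1}$ for large $i$, by slow variation. For $n\in[t_i,t_{i+1}]$ we have $k\sim i^5$, and $N(n-\tau_1)$ lies between $N(t_{i-1})$ and $N(t_{i+1})$ with probability tending to $1$. This proves (1).\qed

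\subsection{Proof of Theorem \ref{thCLT}}

We have $V(\infty)=\bE[c_*^2]\,\bE[1/b]$. By Theorem \ref{thtail}, condition (1) is therefore equivalent to $\oE[T^2]<\infty$.

Assume (1), and let $v=\bar y/\oE[T]$. Almost surely, $N(t)/t\to1/\oE[T]$ and $\max_{j\le n}T_j=o(\sqrt n)$. So, locally uniformly in $t$,
\[
X_{\lfloor nt\rfloor}-ntv=\sum_{1\le j\le N(nt-\tau_1)}(Y_j-vT_j)+o(\sqrt n).
\]
Proposition \ref{propXi} then gives (2), with $A_dA_d^{\mathsf T}=\mathrm{Cov}(Y-vT)/\oE[T]$. This matrix is invertible because $(Y,T)$ is not supported on an affine hyperplane.

Averaging over $\omega$ shows that (2) implies (3).

Assume (3). Since $N(n)\le n$, Kolmogorov's inequality and (R2) show that
\[
\frac{X_n\cdot\lv-(\bar y\cdot\lv)N(n-\tau_1)}{\sqrt n}
\]
is tight. Hence $(N(n-\tau_1)-u'n)/\sqrt n$ is tight, where $u'=u/(\bar y\cdot\lv)>0$. The event $\{N(n-\tau_1)\ge k\}$ equals $\{\tau_{k+1}\le n\}$, so $(T_1+\dots+T_k-k/u')/\sqrt k$ is tight as well.

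The characteristic function $\phi$ of $T$ then satisfies $|\phi(\theta/\sqrt k)|^{2k}\ge1/2$ for some $\theta>0$ and all $k$. Thus $k(1-|\phi(\theta/\sqrt k)|^2)$ is bounded. By Fatou's lemma, the difference of two independent copies of $T$ has a finite second moment. Hence $\oE[T^2]<\infty$, which is (1).\qed

\end{document}
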